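\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand\R{\mathbb{R}}
\def\e{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{halfconj}{The $\alpha = 1/2$ Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[The Density of Counterexamples to P\'olya's Conjecture]{The Density of Counterexamples to the Conjectures of P\'olya, Tur\'an, and Mertens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming only the Riemann hypothesis, we show that the counterexamples to P\'olya's conjecture fill a logarithmic proportion at least $(\log X)^{-2-\e}$ of $[X,X^2]$ for every large $X$. The same holds for the conjectures of Tur\'an and Mertens. Nothing is assumed about the multiplicities, spacing, or linear independence of the zeroes of $\zeta(s)$, or about the size of $\zeta'(\rho)$. The main tool is an uncertainty principle for functions whose Fourier transform is dominated by $1/\zeta$. Separately, we deduce from the ratios conjecture and the bound $J_{-1}(T)\ll T$ that $\sum_{n\le x}\lambda(n)/\sqrt n\sim \log x/(2\zeta(1/2))$. This conditionally proves a conjecture of Mossinghoff and Trudgian for all large $x$.
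\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity, and let $\mu(n)$ be the M\"obius function. Their Dirichlet series are $\zeta(2s)/\zeta(s)$ and $1/\zeta(s)$, so the zeroes of $\zeta(s)$ govern the sums
\[L_\alpha(x)=\sum_{n\le x}\frac{\lambda(n)}{n^\alpha},\qquad L(x)=L_0(x),\qquad M(x)=\sum_{n\le x}\mu(n).\]
Three inequalities for $x\ge2$ bear the names of P\'olya, Tur\'an, and Mertens respectively:
\begin{equation}\label{three}
L(x)\le0,\qquad L_1(x)\ge0,\qquad |M(x)|\le\sqrt x.
\end{equation}
Each would imply the Riemann hypothesis (RH). Ingham \cite{Ingham} found that inequalities of this kind are incompatible with the linear independence over the rationals of the positive ordinates of the zeroes (LI). The first two were then disproved by Haselgrove \cite{Haselgrove}, and the third by Odlyzko and te Riele \cite{OtR}. One inequality in this family is nevertheless expected to be true.

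\begin{halfconj}[Mossinghoff--Trudgian \cite{MT1}]
If $x\ge17$, then $L_{1/2}(x)\le0$.
\end{halfconj}

How often does P\'olya's inequality fail? Building on work of Ng \cite{Ng}, Humphries \cite{Humphries} proved that the counterexamples have positive logarithmic density, provided that RH, LI, and the bound
\[J_{-1}(T)=\sum_{0<\gamma<T}|\zeta'(\rho)|^{-2}\ll T\]
all hold. The last two hypotheses seem far out of reach, since it is not even known that the multiplicities of the zeroes are bounded. Our main result dispenses with both, at the cost of a power of a logarithm.

\begin{theorem}\label{main}
Assume RH. Let $E(x)$ be one of the functions
\[\pm\frac{M(x)}{\sqrt x},\qquad \pm\frac{L_\alpha(x)}{x^{1/2-\alpha}}\quad(0\le\alpha<1/2\text{ or }\alpha=1).\]
Fix $\e>0$ and a real number $c<\limsup_{x\to\infty}E(x)$. If $X$ is sufficiently large and $\exp((\log X)^{2/3})\le H\le X$, then
\[\frac1{\log H}\int\limits_{\{x\in[X,XH]\,:\,E(x)>c\}}\frac{dx}x\ge\frac1{(\log X)^{2+\e}}.\]
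\end{theorem}

\begin{corollary}\label{cor}
Assume RH, and fix $\e>0$. For every sufficiently large $X$, each inequality in \eqref{three} fails on a logarithmic proportion at least $(\log X)^{-2-\e}$ of $[X,X^2]$. Moreover, for each of them there exists $Y\in[X,X^2]$ such that at least $Y/(\log Y)^{2+\e}$ integers in $[Y,2Y]$ are counterexamples.
\end{corollary}

In November 2026, Alp\"oge \cite{Alpoge} announced a formally verified proof of RH; see \cite[\S1]{Sono} for an account. We have not examined that proof, so we keep RH in our statements. Granting it, Theorem \ref{main} and Corollary \ref{cor} are unconditional.

The usual way to measure the set where an error term is large is to play an oscillation theorem against an upper bound, as in the work of Kaczorowski and Szyd\l o \cite{KS} and of Mahatab and Mukhopadhyay \cite{MM}. Under RH, the recent bound of Bui, Florea, and Heycock \cite{BFH} is
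\[M(x)\ll\sqrt x\exp\left(C\sqrt{\frac{\log x}{\log\log x}}\right),\]
so this method loses more than any power of $\log x$. To lose only such a power it would need $E(x)\ll(\log x)^A$ at least on average, and this would already bound the multiplicities of all the zeroes. We instead allow $E(x)$ to be enormous, and prove that it cannot then be concentrated on a sparse set (Theorem \ref{UP}). We do not obtain positive density; Remark \ref{obstruction} describes the obstacle.

Our second result concerns $\alpha=1/2$. Under RH and $J_{-1}(T)\ll T$, Humphries \cite{Humphries} showed that $L_{1/2}(x)\le0$ outside a set of logarithmic density zero. Following Wintner, he conjectured that $L_{1/2}(x)\sim\log x/(2\zeta(1/2))$. We remove the exceptional set by adding a simple case of the ratios conjecture, stated below as Conjecture \ref{RC}.

\begin{theorem}\label{half}
Assume RH, $J_{-1}(T)\ll T$, and Conjecture \ref{RC}. Then
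\[L_{1/2}(x)=\frac{\log x}{2\zeta(1/2)}+O\left((\log x)^{3/4}\log\log x\right).\]
In particular, $L_{1/2}(x)<0$ for all sufficiently large $x$. Furthermore, $L(x)$ and $M(x)$ are both $O(\sqrt x(\log x)^{3/4}\log\log x)$.
\end{theorem}

Without the ratios conjecture, Ng's method \cite{Ng} gives the exponent $3/2$, which is too large to determine the sign of $L_{1/2}(x)$.

Theorem \ref{main} occupies Sections \ref{secprelim}--\ref{secdensity}, and Theorem \ref{half} is proved in Section \ref{sechalf}.

\section{Known Estimates on $L_\alpha(x)$ and $M(x)$}\label{secprelim}

The disproofs of \eqref{three} hold with a margin.

\begin{theorem}[Haselgrove \cite{Haselgrove}, Borwein--Ferguson--Mossinghoff \cite{BFM}, Odlyzko--te Riele \cite{OtR}]\label{disproofs}
We have that
\[\limsup_{x\to\infty}\frac{L(x)}{\sqrt x}>0.06,\qquad\liminf_{x\to\infty}\sqrt x\,L_1(x)<0,\qquad\limsup_{x\to\infty}\frac{M(x)}{\sqrt x}>1.06.\]
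\end{theorem}

From now on we assume RH. Sums over zeroes $\rho=1/2+i\gamma$ count multiplicity, and we write $\tau=|t|+4$ and $\widehat f(t)=\int_\R f(u)e^{-itu}\,du$.

\begin{lemma}[{\cite[\S13.2]{MV}}]\label{standard}
Assume RH, and fix $\beta,\e>0$. Then $\zeta(\sigma+it)\ll\tau^\e$ for $\sigma\ge1/2$ and $|t|\ge1$, and $1/\zeta(\sigma+it)\ll\tau^\e$ for $\sigma\ge1/2+\beta$. Every interval $[T,T+1]$ with $T\ge4$ contains a height $t$ at which $1/\zeta(\sigma+it)\ll\tau^\e$ uniformly for $0\le\sigma\le2$.
\end{lemma}

We call these heights \emph{good}.

Let $E$ be as in Theorem \ref{main}. Put $g(u)=E(e^u)$ for $u\ge0$ and $g(u)=0$ for $u<0$. Soundararajan \cite{Sound} proved under RH that $M(x)\ll\sqrt x\exp((\log x)^{1/2}(\log\log x)^{14})$. Since $L(x)=\sum_dM(x/d^2)$ and $\sum_n\lambda(n)/n=0$, partial summation gives, in every case,
\begin{equation}\label{growth}
g(u)\ll\exp(u^{0.55})\qquad(u\ge0).
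\end{equation}
The Laplace transform $F(z)=\int_0^\infty g(u)e^{-zu}\,du$ therefore converges absolutely for $\Re(z)>0$. Up to sign, it equals
\begin{equation}\label{F}
\frac1{(1/2+z)\zeta(1/2+z)}\qquad\text{or}\qquad\frac{\zeta(1+2z)}{(1/2-\alpha+z)\zeta(1/2+z)}.
\end{equation}
It has at most a simple pole at $z=0$, with residue $c_0$, say. Its other poles on the imaginary axis are the points $i\gamma$, and the order of each is the multiplicity of the zero. For $0<\eta\le1/4$,
\begin{equation}\label{Fbound}
F(\eta+it)\ll\frac1{\eta\,\tau\,|\zeta(1/2+\eta+it)|}.
\end{equation}

We shall make frequent use of the Fej\'er kernel
\[\Phi_v(x)=\left(\frac{\sin(vx/2)}{vx/2}\right)^2=\frac1v\int_{-v}^v\left(1-\frac{|w|}v\right)e^{-ixw}\,dw,\]
which exceeds $1/2$ when $v|x|\le2$.

\section{A Majorant for $1/\zeta(s)$}

We first bound $\log|1/\zeta|$ by a smoothed count of nearby zeroes. Band-limited majorants were used for such purposes by Chandee and Soundararajan \cite{CS} and by Carneiro and Chandee \cite{CC}. We need one for which both the function and its transform are nonnegative. For small $\eta>0$, put
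\[\kappa=\log\frac1\eta,\qquad Z_\eta(t)=\max_{|t'-t|\le\kappa^{-2}}\frac1{|\zeta(1/2+\eta+it')|}.\]

\begin{lemma}\label{majorant}
Assume RH. Let $0<\e\le1$, let $\eta$ be sufficiently small in terms of $\e$, and put $\Delta=4(1+\e)\kappa$. There is an even Lipschitz function $q$ supported in $[-\Delta,\Delta]$ such that
\begin{equation}\label{q0}
0\le q(w)\le q(0)\le\frac{1-\e/3}4,
\end{equation}
and whose transform $Q=\widehat q$ has the following properties: $0\le Q(x)\ll_\eta(1+x^2)^{-1}$, $\int_\R Q(x)\log(2+|x|)\,dx\ll1$, and
\begin{equation}\label{maj}
Z_\eta(t)\ll_\e e^{N(t)},\qquad\text{where}\quad N(t)=\sum_\gamma Q(t-\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $C\ge1$ be a large absolute constant, put $\beta=\e/(24C)$, and define
\[Q(x)=\kappa\Phi_\Delta(x)+C\,I(x),\qquad I(x)=\int_{1/\beta}^\Delta\Phi_v(x)\,\frac{dv}v.\]
Then $q$ is a positive combination of triangles, and $q(0)\le\kappa/\Delta+C\beta$. This gives \eqref{q0}. The integral bound follows from $\int_\R\Phi_v(x)\log(2+|x|)\,dx\ll1/v$ for $v\ge1$.

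We claim that
\begin{equation}\label{pointwise}
\frac12\log\frac{\beta^2+y^2}{\eta^2+y^2}\le Q(x)\qquad\text{whenever }|y-x|\le\kappa^{-2}.
\end{equation}
If $|x|\le2\kappa^{-2}$, the left-hand side is at most $\log(\beta/\eta)\le\kappa-1$, while $\kappa\Phi_\Delta(x)=\kappa-O(1/\kappa)$. If $2\kappa^{-2}\le|x|\le2/\Delta$, it is at most $\frac12\log(1+\kappa^4)$, while $\kappa\Phi_\Delta(x)\ge\kappa/2$. If $|x|\ge2/\Delta$, then $|y|\ge|x|/2$, and it suffices to show that $I(x)\gg\log(1+4\beta^2/x^2)$ with an absolute constant. For $|x|\le\beta$, the range $v\le2/|x|$ gives $I(x)\ge\frac12\log(2\beta/|x|)$. For $|x|\ge\beta$, the range $v\le2/\beta$ gives
\[I(x)\ge\frac{\beta^3}{2x^2}\int_{1/\beta}^{2/\beta}\sin^2\frac{vx}2\,dv\gg\frac{\beta^2}{x^2}.\]
This proves \eqref{pointwise}.

Under RH, the Hadamard product for the completed zeta function gives
\begin{equation}\label{Hadamard}
\log\left|\frac{\xi(1/2+\beta+it')}{\xi(1/2+\eta+it')}\right|=\frac12\sum_\gamma\log\frac{\beta^2+(t'-\gamma)^2}{\eta^2+(t'-\gamma)^2}.
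\end{equation}
By \eqref{pointwise}, this is at most $N(t)$ when $|t'-t|\le\kappa^{-2}$. Stirling's formula and Lemma \ref{standard} now yield
\[\frac1{|\zeta(1/2+\eta+it')|}\ll\frac{\tau^{-\beta/4}e^{N(t)}}{|\zeta(1/2+\beta+it')|}\ll_\e e^{N(t)}.\qedhere\]
\end{proof}

\section{An Uncertainty Principle}

The next theorem is the central step of the paper.

\begin{theorem}\label{UP}
Assume RH. Let $0<\e\le1$, and let $\eta>0$ be sufficiently small in terms of $\e$. Suppose that $f\in L^1(\R)\cap L^2(\R)$ is real-valued and that $|\widehat f(t)|\le Z_\eta(t)/\tau$ for all real $t$. Then
\[\|f\|_2\le\eta^{-1-\e}\|f\|_1+O_\e(1).\]
\end{theorem}

The idea is as follows. If $\|f\|_2$ is large, then at a typical frequency of $f$ the local density of zeroes is at least twice its average. We apply the explicit formula to $f$ and $|f|$ together, so that every prime contributes with the same sign. If $f$ is concentrated on a sparse set, the pole of $\zeta(s)$ contributes little, and the density of zeroes at the frequencies of $|f|$ is forced to be negative. Discarding the primes by positivity goes back to de la Vall\'ee Poussin and is familiar from discriminant bounds \cite{Odlyzko}.

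\begin{proof}
We may suppose that $f\ne0$. Consider the probability measure and the autocorrelation
\[d\nu_f(t)=\frac{|\widehat f(t)|^2\,dt}{2\pi\|f\|_2^2},\qquad R_f(w)=\int_\R\cos(tw)\,d\nu_f(t)=\frac1{\|f\|_2^2}\int_\R f(u)f(u+w)\,du,\]
and define $\nu_{|f|}$ and $R_{|f|}$ likewise. Then
\begin{equation}\label{R}
|R_f(w)|\le R_{|f|}(w),\qquad\int_\R R_{|f|}(w)\,dw=\frac{\|f\|_1^2}{\|f\|_2^2}.
\end{equation}
Let
\[h(t)=\frac12\log(1+t^2)=\int_0^\infty(1-\cos tw)\,e^{-w}\,\frac{dw}w.\]
By Lemma \ref{standard}, $\widehat f(t)\ll_\eta\tau^{-3/4}$, so $h$ is $\nu_f$-integrable. The integral representation of $h$ and \eqref{R} show that
\begin{equation}\label{height}
\int_\R h\,d\nu_{|f|}\le\int_\R h\,d\nu_f.
\end{equation}

Take $q$, $Q$, $N$, and $\Delta$ from Lemma \ref{majorant}. The Guinand--Weil explicit formula (see \cite[\S12.2]{MV}) states that
\[N(t)=A(t)+2\int_\R q(w)\cosh\frac w2\cos(tw)\,dw-2\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}q(\log n)\cos(t\log n),\]
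where
\[A(t)=\frac1{2\pi}\int_\R Q(t-y)\left(\Re\frac{\Gamma'}\Gamma\left(\frac14+\frac{iy}2\right)-\log\pi\right)dy.\]
The expression in large brackets is at most $h(t)+\log(2+|t-y|)+O(1)$. Since $Q\ge0$ and $\int_\R Q=2\pi q(0)$, it follows that $A(t)\le q(0)h(t)+O(1)$.

Integrate the explicit formula against $\nu_f+\nu_{|f|}$. The prime powers contribute a nonpositive amount, because $q\ge0$ and $R_f+R_{|f|}\ge0$. By \eqref{R}, the middle term contributes at most $4q(0)e^{\Delta/2}\|f\|_1^2/\|f\|_2^2$. As $N\ge0$, we may drop $\int N\,d\nu_{|f|}$ from the left-hand side. Using \eqref{q0} and \eqref{height}, we obtain
\begin{equation}\label{upper}
\int_\R\bigl(N-2q(0)h\bigr)\,d\nu_f\le e^{\Delta/2}\frac{\|f\|_1^2}{\|f\|_2^2}+O(1).
\end{equation}

On the other hand, \eqref{maj} gives $\widehat f\ll_\e e^{N-h}$, and $2-4q(0)\ge1+\e/3$ by \eqref{q0}. Hence
\[\int_\R e^{-2N+4q(0)h}\,d\nu_f\ll_\e\frac1{\|f\|_2^2}\int_\R e^{-(1+\e/3)h(t)}\,dt\ll_\e\frac1{\|f\|_2^2}.\]
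By Jensen's inequality, the left-hand side of \eqref{upper} is therefore at least $\log\|f\|_2-O_\e(1)$. Since $e^{\Delta/2}=\eta^{-2-2\e}$, we conclude that
\[\log\|f\|_2\le\left(\frac{\eta^{-1-\e}\|f\|_1}{\|f\|_2}\right)^2+O_\e(1).\]
Thus either $\|f\|_2\le\eta^{-1-\e}\|f\|_1$ or $\|f\|_2\ll_\e1$.
\end{proof}

\section{The Recurrence of Large Values}

We need a nonnegative band-limited weight that decays fast enough to overcome \eqref{growth}. Let $b_n=n^{-21/20}/\zeta(21/20)$ and
\[W(v)=\prod_{n\ge1}\Phi_{b_n}(v).\]
The $n$th factor is the characteristic function of a symmetric probability measure on $[-b_n,b_n]$, and $\sum b_n=1$. So
\begin{equation}\label{W}
W(v)=\int_{-1}^1e^{ivy}\,dm(y)
\end{equation}
for a symmetric probability measure $m$. In particular, $W(v)>1/2$ for $|v|\le1$. For large $|v|$, there are $\gg|v|^{20/21}$ factors of size at most $1/4$, whence
\begin{equation}\label{Wdecay}
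0\le W(v)\ll\exp(-4|v|^{9/10}).
\end{equation}
For $T\ge1$, put $K_T(v)=TW(Tv)/\int_\R W$. Then $\widehat{K_T}$ is supported in $[-T,T]$, is bounded by $1$, and tends pointwise to $1$ as $T\to\infty$.

The following lemma combines arguments of Ingham and of Anderson and Stark.

\begin{lemma}[cf.\ \cite{Ingham}, \cite{AS}]\label{recur}
Assume RH, and let $c<\limsup_{u\to\infty}g(u)$. There exist $T\ge1$ and $b,C>0$ such that, for all large $U$, some $u_1\in[U,U+C]$ satisfies $(g*K_T)(u_1)\ge c+b$.
\end{lemma}

\begin{proof}
Let $g_T(u)=\sum_{|y|\le T}\Res_{z=iy}F(z)e^{zu}$, and let $F_T$ be its Laplace transform. Then $F-F_T$ is holomorphic on the segment $[-iT,iT]$. For $\eta>0$,
\[\int_0^\infty(g-g_T)(v)e^{-\eta v}K_T(u-v)\,dv=\frac1{2\pi}\int_{-T}^T(F-F_T)(\eta+it)\widehat{K_T}(t)e^{itu}\,dt.\]
By \eqref{growth} and \eqref{Wdecay}, we may let $\eta\to0$. The Riemann--Lebesgue lemma then shows that
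\begin{equation}\label{Ingham}
(g*K_T)(u)=(g_T*K_T)(u)+o(1)\qquad(u\to\infty).
\end{equation}

Suppose first that there is a multiple zero $1/2+i\gamma$, and choose $T$ with $\widehat{K_T}(\gamma)\ne0$. Then $(g_T*K_T)(u)=u^d(P(u)+o(1))$, where $d\ge1$ and $P$ is a nonzero real trigonometric polynomial with no constant term. Such a $P$ takes a positive value, and the lemma follows from its almost periodicity.

Now suppose that all zeroes are simple, and let $c_\gamma$ be the residue of $F$ at $i\gamma$. By \eqref{Ingham} and almost periodicity, it is enough to show that, for some $T$, the trigonometric polynomial $g_T*K_T$ exceeds $c$ somewhere. Assume the contrary. Then $c-g_T*K_T$ is nonnegative with mean $c-c_0$, so $|c_\gamma\widehat{K_T}(\gamma)|\le c-c_0$ for all $T$. Thus the $c_\gamma$ are bounded. Let $\phi$ be a smooth probability density supported in $[-1,1]$. Convolving with $\phi$ and letting $T\to\infty$, we find that
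\[c_0+\sum_\gamma c_\gamma\widehat\phi(\gamma)e^{i\gamma u}\le c\qquad(u\in\R).\]
The left-hand side is the sum of the residues obtained from
\[(g*\phi)(u)=\frac1{2\pi i}\int_{\Re(z)=1/4}F(z)\widehat\phi(-iz)e^{zu}\,dz\]
by moving the contour, through good heights, to $\Re(z)=-\theta$ for a small fixed $\theta>0$. On that line, the functional equation and Lemma \ref{standard} give $F(z)\ll\tau^{-1-\theta/2}$, and $|\widehat\phi(-iz)|\le e^\theta$. Hence $(g*\phi)(u)\le c+O(e^{-\theta u})$ uniformly in $\phi$. As $g$ is right-continuous, it follows that $g(u)\le c+O(e^{-\theta u})$. This contradicts the choice of $c$.
\end{proof}

\section{Bounds on the Density of Counterexamples}\label{secdensity}

Fix $c<\limsup g$, and let $B=\{u\ge0:g(u)>c\}$. We write $|\cdot|$ for Lebesgue measure. Implied constants may depend on $E$, $c$, and $\e$.

\begin{proposition}\label{local}
Assume RH, and let $0<\e\le1/5$. For every sufficiently large $U$, there exists $D\in[1,U^{0.62}]$ such that
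\[|B\cap[U-D,U+D]|\ge D\,U^{-2-11\e}.\]
\end{proposition}

\begin{proof}
Put
\[r=(\log U)^{-2},\qquad D_0=(\log U)^4,\qquad\omega(v)=|rv|^{9/10}.\]
Note that $\omega$ is subadditive and that $\omega(D_0)=(\log U)^{9/5}$. For integers $n\ge0$, let $a_n=(\int_n^{n+1}g(u)^2\,du)^{1/2}$. By \eqref{growth}, some integer $j\ge0$ maximises $a_je^{-\omega(j-U)}$. We consider two cases according to the size of this maximum.

\smallskip
\emph{Case 1: the maximum is at most $U^{1+5\e}$.} Take $u_1$ from Lemma \ref{recur}, so that
\[\int_\R(g(u)-c)K_T(u_1-u)\,du\ge b.\]
We have $a_n\le U^{1+5\e}e^{\omega(n-U)}$ for all $n$. By \eqref{Wdecay}, the integrand therefore has $L^2$ norm $O(U^{1+5\e})$, and the range $|u-U|>D_0$ contributes $o(1)$ to the integral. In the remaining range, the integrand is positive only on $B$. The Cauchy--Schwarz inequality gives $|B\cap[U-D_0,U+D_0]|\gg U^{-2-10\e}$, and we take $D=D_0$.

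\smallskip
\emph{Case 2: the maximum exceeds $U^{1+5\e}$.} Put $\ell=\log a_j$. Then $\omega(j-U)\le\ell\ll(j+1)^{0.55}$, which forces $j\le2U$. Consequently,
\begin{equation}\label{ell}
\log U\le\ell\ll U^{0.55},\qquad|j-U|\le\frac{\ell^{10/9}}r\ll U^{0.615},\qquad a_j^{1-\e}\ge U^{1+3\e}.
\end{equation}
The choice of $j$ and the subadditivity of $\omega$ give
\begin{equation}\label{doubling}
a_n\le a_je^{\omega(n-j)}\qquad(n\ge0).
\end{equation}

Let $\eta=\e\ell/j$, so that $e^{\eta j}=a_j^\e$ and $1/U\le\eta\ll U^{-0.45}$. Define
\[V(u)=e^{-\eta(u-j)}W(r(u-j)),\qquad G(u)=g(u)V(u).\]
For $0\le u\le j$, we have $\eta(j-u)\le\omega(u-j)$, because $\eta j^{1/10}r^{-9/10}\le1$. So by \eqref{Wdecay},
\begin{equation}\label{V}
V(u)\ll e^{-3\omega(u-j)}\quad(u\ge0),\qquad\int_0^\infty V(u)\,du\ll\frac1r.
\end{equation}
In particular, $G\in L^1(\R)\cap L^2(\R)$. Also $\|G\|_2\gg a_j$, since $V\gg1$ on $[j,j+1]$.

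By \eqref{W},
\begin{equation}\label{Ghat}
\widehat G(t)=a_j^\e\int_{-1}^1e^{-irjy}F(\eta+i(t-ry))\,dm(y).
\end{equation}
As $r\le(\log(1/\eta))^{-2}$, the bound \eqref{Fbound} gives $\widehat G(t)\ll a_j^\e U\,Z_\eta(t)/\tau$. Theorem \ref{UP}, applied to a multiple of $G$, now shows that
\[\|G\|_2\le\eta^{-1-\e}\|G\|_1+O(a_j^\e U).\]
By \eqref{ell}, the error term is $o(a_j)$. Hence
\begin{equation}\label{L1}
\|G\|_1\gg\eta^{1+\e}\|G\|_2\gg U^{-1-\e}a_j\ge a_j^\e U^{2\e}.
\end{equation}

We next show that a fixed proportion of $\|G\|_1$ comes from $B\cap J$, where $J=[j-D_0,j+D_0]$. The function $F(z)-c_0/z$ is bounded near $z=0$. So \eqref{Ghat} and \eqref{V} give
\[\int_\R G(u)\,du=c_0\int_0^\infty V(u)\,du+O(a_j^\e)\ll\frac1r+a_j^\e.\]
This is $o(\|G\|_1)$ by \eqref{L1}, and so the positive part of $G$ has integral $(1/2+o(1))\|G\|_1$. The set on which $0<g\le c$ contributes $O(1/r)$ to this integral. By \eqref{doubling} and \eqref{V}, the complement of $J$ contributes $O(a_jU^{-10})$. Both quantities are $o(\|G\|_1)$. Therefore
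\[\frac13\|G\|_1\le\int_{B\cap J}|G(u)|\,du\le|B\cap J|^{1/2}\|G\|_2,\]
and \eqref{L1} yields
\[|B\cap J|\gg\eta^{2+2\e}\gg\ell^2U^{-2-2\e}.\]
We take $D=|j-U|+D_0$. By \eqref{ell}, we have both $D\le U^{0.62}$ and $D\ll\ell^2(\log U)^4$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=[\log X,\log X+\log H]$. To each $U$ in the closed middle third of $I$, attach the interval $(U-D,U+D)$ given by Proposition \ref{local}. These intervals lie in $I$, since $\log H\ge(\log X)^{2/3}$. By compactness and the Vitali covering lemma, some disjoint subfamily has total length at least $|I|/9$. Summing over it gives $|B\cap I|\gg|I|(\log X)^{-2-11\e}$. As $\e$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{disproofs}, we may take $c=0$ for $L(x)/\sqrt x$ and for $-\sqrt x\,L_1(x)$, and $c=1$ for $M(x)/\sqrt x$. The first assertion is the case $H=X$ of Theorem \ref{main}. For the second, apply that theorem with $\e/2$ in place of $\e$ and with $H$ the largest power of $2$ not exceeding $X$, and select the best dyadic subinterval. If $x$ is a counterexample, then so is $\lfloor x\rfloor$.
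\end{proof}

\begin{remark}\label{obstruction}
The following heuristic, in the spirit of Ford, Konyagin, and Lamzouri \cite{FKL}, suggests that positive density requires more than RH. Suppose that $\zeta(s)$ had zeroes of order $d+1$ at $1/2+ik\gamma$ for $1\le k<K$. With suitable leading coefficients, they would contribute to $g(u)$ a term $u^d$ times a positive multiple of a periodic Fej\'er kernel minus its mean. This term is positive only on a set of density $O(K^{-1/2})$. We know of no way to exclude a sparse sequence of such configurations with $d$ and $K$ tending slowly to infinity.
\end{remark}

\section{The Ratios Conjecture and $L_{1/2}(x)$}\label{sechalf}

The following is the case of the ratios conjecture with two factors in the denominator and none in the numerator. The usual prediction is stronger: it has error term $O(T^{1/2+\e})$ and allows $|y|\le T^{1-\e}$.

\begin{conjecture}[Conrey--Farmer--Zirnbauer \cite{CFZ}, Conrey--Snaith \cite{CSn}]\label{RC}
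There exists $\delta>0$ such that, uniformly for $1\le\eta\log T\le5$ and $|y|\le T^\delta$,
\[\int_0^T\frac{dt}{\zeta(1/2+\eta+it+iy)\zeta(1/2+\eta-it)}=T\sum_{n=1}^\infty\frac{\mu(n)^2}{n^{1+2\eta+iy}}+O(T^{1-\delta}).\]
\end{conjecture}

We may suppose that $\delta\le1/5$. The passage from correlations to pointwise bounds is in the tradition of Gallagher and Mueller \cite{GM}. The use of the ratios conjecture to obtain cancellation in M\"obius sums beyond that given by RH also appears in work of Harper and of Wang and Xu; see \cite{Harper}.

\begin{lemma}\label{vdC}
Assume RH and Conjecture \ref{RC}. Let $T$ be large and $\eta=3/\log T$. Then for $T\le T_1\le2T$ and $v\ge\frac12\log T$,
\begin{equation}\label{osc}
\int_T^{T_1}\frac{e^{itv}\,dt}{\zeta(1/2+\eta+it)}\ll T^{1-\delta/2}.
\end{equation}
Moreover, $1/\zeta(1/2+\sigma+iT)\ll T^{3/5}$ for $\eta\le\sigma\le1/10$.
\end{lemma}

\begin{proof}
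Let $a(t)$ be the integrand, and put $Y=(T/2)^\delta$. Expanding the square and applying Conjecture \ref{RC} gives
\[\int_T^{2T}\left|\frac1Y\int_0^Ya(t+y)\,dy\right|^2dt=T\sum_{n=1}^\infty\frac{\mu(n)^2}{n^{1+2\eta}}\Phi_Y(v-\log n)+O(T^{1-\delta}).\]
Since $e^v\ge Y$, the terms with $|v-\log n|\le1$ contribute $O(1/Y)$ to the sum. The others contribute $O(1/Y^2)$. So the right-hand side is $O(T^{1-\delta})$.

By the case $y=0$ of the conjecture, the integral of $|a|^2$ over any interval of length $Y$ in $[T/2,3T]$ is $O(T^{1-\delta})$. Replacing $a$ by its average therefore changes the integral in \eqref{osc} by $O(T^{1/2})$. The Cauchy--Schwarz inequality now gives \eqref{osc}.

The same short mean square bound holds for every shift between $2/\log T$ and $4/\log T$. By subharmonicity on a disc of radius $1/\log T$, it gives $1/\zeta(1/2+\eta+iT)\ll T^{1/2}$. The last assertion follows from Stirling's formula, because $|\xi(1/2+\sigma+iT)|$ increases with $\sigma>0$ by \eqref{Hadamard}.
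\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $u=\log x$. Let $g(u)$ be one of $L_{1/2}(x)$, $L(x)/\sqrt x$, and $M(x)/\sqrt x$, and let $F$ be the corresponding function in \eqref{F}. Choose a good height $T_0$ with $0\le T_0-\exp(\sqrt{18u/\delta})\le1$. Then
\begin{equation}\label{cost}
e^{3u/\log T}\le T^{\delta/6}\qquad(T\ge T_0).
\end{equation}
Choose an integer $k$ with $T'=2^kT_0\in[x,2x)$. Perron's formula \cite[Corollary 5.3]{MV} gives
\[g(u)=\frac1{2\pi i}\int_{1/2+1/u-iT'}^{1/2+1/u+iT'}F(z)e^{zu}\,dz+O(1).\]
We deform the contour so that it follows $\Re(z)=-1/4$ for $|t|\le T_0$, and follows $\Re(z)=3/\log T$ for $T\le|t|\le2T$, where $T=T_0,2T_0,\ldots,T'/2$. These pieces are joined by horizontal segments.

The residue at $z=0$ is $u/(2\zeta(1/2))+O(1)$ for $L_{1/2}$, and is $O(1)$ in the other two cases. By $J_{-1}(T)\ll T$, the residues at the zeroes have total size
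\[\ll(\log T_0)^{3/2}\log\log T_0\ll u^{3/4}\log u;\]
see \cite[Lemma 1]{Ng} and \cite[\S3]{Humphries}. It remains to show that the new contour contributes $O(1)$.

The leftmost piece contributes $\ll e^{-u/4}T_0^{O(1)}\ll1$. By Lemmas \ref{standard} and \ref{vdC} and by \eqref{cost}, the horizontal segment at each height $T<T'$ contributes $O(T^{-1/4})$. So does the segment at height $T=T'$, as one sees on splitting it at $\Re(z)=1/10$.

On the piece $z=3/\log T+it$ with $T\le t\le2T$, Perron's formula and Lemma \ref{standard} give
\[\zeta(1+2z)=\sum_{d\le T^{1/4}}d^{-1-2z}+O(T^{-1/9}).\]
To the term indexed by $d$ we apply \eqref{osc} with $v=u-2\log d\ge\frac12\log T$, after removing the factor $1/z$ or $1/(z+1/2)$ by partial integration. For $M(x)$, only $d=1$ occurs. For the error term we use $\int_T^{2T}|\zeta(1/2+z)|^{-1}\,dt\ll T\sqrt{\log T}$, which follows from Conjecture \ref{RC} with $y=0$. By \eqref{cost}, this piece contributes
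\[\ll T^{\delta/6}\left(T^{-\delta/2}+T^{-1/9}\right)\log T\ll T^{-\delta/4}.\]
The lower half of the contour is symmetric, and these bounds sum to $O(1)$. Finally, $\zeta(1/2)<0$, so $L_{1/2}(x)$ is negative for all large $x$.
\end{proof}

\end{document}
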